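\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Prescribing big Lip, little lip\\ and the set of non-differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a continuous function $f:\R\to\R$ let $\Lip f$ and $\lip f$ be its upper and lower pointwise Lipschitz constants. We ask what these two functions can be, and what they say about the differentiability of $f$.

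We prove that a set is the set of non-differentiability of a function with everywhere finite $\lip f$ if and only if it is the union of a $G_\delta$ set which has full measure in no interval and a $G_{\delta\sigma}$ set of measure zero. This solves a problem stated by Buczolich, Hanson, Maga and V\'ertesy. More generally, we find all triples formed by the sets where $\lip f=\infty$, where $\Lip f=\infty$, and where $f$ is not differentiable.

We also determine exactly which pairs of functions are of the form $(\lip f,\Lip f)$ with $f$ differentiable almost nowhere. This class of functions contains the typical continuous function.

Finally, we show that in Preiss's theorem on Fr\'echet differentiability in Asplund spaces the Lipschitz condition can be replaced by the finiteness of $\lip f$.
\end{abstract}

\section{Introduction}

Unless stated otherwise, $f$ is a continuous function from $\R$ to $\R$. Its ``big Lip'' and ``little lip'' functions are
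\[
\Lip f(x)=\limsup_{r\to0^+}M_f(x,r),\qquad \lip f(x)=\liminf_{r\to0^+}M_f(x,r),
\]
where
\[
M_f(x,r)=\frac1r\sup_{|y-x|\le r}|f(y)-f(x)|.
\]
Let $l_f^\infty=\{\lip f=\infty\}$ and $L_f^\infty=\{\Lip f=\infty\}$, and let $N_f$ be the set of points where $f$ has no finite derivative. Thus $l_f^\infty\subset L_f^\infty\subset N_f$.

The relation between $\Lip f$ and differentiability is classical. By Stepanov's theorem $N_f\setminus L_f^\infty$ is a null set. Zahorski \cite{Z1} proved that the sets $N_f$ are precisely the unions of a $G_\delta$ set and a null $G_{\delta\sigma}$ set. If $\Lip f$ is required to be finite everywhere, one gets precisely the null $G_{\delta\sigma}$ sets.

The function $\lip f$ behaves differently. Balogh and Cs\"ornyei \cite{BC} found a nowhere differentiable $f$ with $\lip f=0$ almost everywhere, and Hanson \cite{H1} reduced the exceptional set to one of Hausdorff dimension zero. If $l_f^\infty$ is countable, then $f$ is differentiable on a set of positive measure in each interval, but not necessarily almost everywhere \cite{BC}. Cs\"ornyei and Wilson \cite{CW} extended the positive part of this statement to $\R^d$.

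Buczolich, Hanson, Maga and V\'ertesy \cite{BHMV1} ask for the analogue of Zahorski's theorem: which sets equal $N_f$ for some $f$ with $\lip f<\infty$ everywhere? The closest results are due to Hanson. In \cite{H2} he described these sets up to a null set. In \cite{H3} he characterized the sets $L_f^\infty$ for such $f$, by a construction which gives finite $\Lip f$, but not differentiability, outside the prescribed set.

The problem which motivates \cite{BHMV1} is more general: to characterize the functions $\Lip f$ and $\lip f$ themselves. The papers \cite{BHMV1,BHMV2,BHMV3} study it for functions with values $0$ and $1$.

We solve the first problem completely, and the second one for all $f$ which are differentiable almost nowhere. The answers use the following notions, the first of which is Hanson's.

\begin{definition}\label{def:adm}
A measurable set $B\subset\R$ is \emph{trim} if $I\setminus B$ has positive measure for every interval $I$. A set $A\subset\R$ is \emph{uncountably dense} if $A\cap I$ is uncountable for every interval $I$. A pair of Borel sets $A\subset B$ is \emph{admissible} if for every interval $I$ either $A\cap I$ is uncountable or $I\setminus B$ has positive measure.
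\end{definition}

Section \ref{sec:nec} collects the necessary conditions. Section \ref{sec:glue} contains the construction on which all our converse statements rest.

In Section \ref{sec:sets} we determine all triples $(l_f^\infty,L_f^\infty,N_f)$. Besides the inclusions, the Borel classes and Stepanov's theorem, the only restriction is that the first two sets form an admissible pair (Theorem \ref{thm:triple}). The sets $l_f^\infty$ and $L_f^\infty$ were studied separately in \cite{BHRZ} and \cite{RZ}; our concern is how the three sets constrain each other. The case $l_f^\infty=\emptyset$ solves the first problem (Corollary \ref{cor:zah}).

In Section \ref{sec:pairs} we prescribe the values of both $\lip f$ and $\Lip f$ at every point. By Theorem \ref{thm:pair}, functions $0\le g\le G\le\infty$ equal $\lip f$ and $\Lip f$ for an almost nowhere differentiable $f$ if and only if all the sets $\{g>t\}$ and $\{G<t\}$ are $F_\sigma$, $G=\infty$ almost everywhere, and $\{g=\infty\}$ is uncountably dense.

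In Section \ref{sec:banach} we leave the real line. Preiss \cite{P} proved that Lipschitz functions on Asplund spaces are Fr\'echet differentiable on a dense set. Theorem \ref{thm:asp} gives the same conclusion for continuous functions with $\lip f<\infty$ outside a countable set.

In short, for functions with everywhere finite $\lip f$ we show that on the line
\[
N\text{ is of the form }N_f\iff N=(\text{trim }G_\delta)\cup(\text{null }G_{\delta\sigma}),
\]
and that on every Asplund space the points of Fr\'echet differentiability are dense.

\section{Preliminary definitions and results}

Intervals are non-degenerate. We write $|S|$ for the Lebesgue measure of $S$ and $d(S,T)$ for the distance of two sets, with $d(S,\emptyset)=\infty$. Let $\osc(f,S)=\sup_{x,y\in S}|f(x)-f(y)|$. We will often use the inequalities
\[
\osc(f,[x-r,x+r])\le 2rM_f(x,r),\qquad |M_f(x,r)-M_u(x,r)|\le M_{f-u}(x,r).
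\]

We need the following known results.

\begin{theorem}\label{thm:known}
\begin{enumerate}[(a)]
\item \textup{(Stepanov; see \cite{MZ}.)} For every $f$ we have $|N_f\setminus L_f^\infty|=0$.
\item \textup{(Zahorski \cite{Z1}; see also \cite{FP}.)} The set $N_f$ is always $G_{\delta\sigma}$. Every null $G_{\delta\sigma}$ set equals $N_z$ for some Lipschitz function $z:\R\to\R$.
\item \textup{(Zahorski \cite{Z2}; see also \cite[Chapter 2]{Br}.)} If every point of an $F_\sigma$ set $E$ is a density point of $E$, then there is an approximately continuous $\varphi:\R\to[0,1]$ with $\{\varphi>0\}=E$.
\item \textup{(Balogh and Cs\"ornyei \cite{BC}; see also \cite{CW}.)} If $I$ is an interval and $I\cap l_f^\infty$ is countable, then $|I\setminus N_f|>0$.
\end{enumerate}
\end{theorem}

The next lemma belongs to the classical theory of sequences of continuous functions; compare \cite{S}. We claim no novelty for it, and prove it for completeness.

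\begin{lemma}\label{lem:seq}
Let $g,G:\R\to[0,\infty]$ satisfy $g\le G$, and suppose that $\{g>t\}$ and $\{G<t\}$ are $F_\sigma$ for every $t\in\R$. Then there are compactly supported continuous functions $\sigma_k\ge0$ such that $\liminf_k\sigma_k=g$ and $\limsup_k\sigma_k=G$ everywhere.
\end{lemma}

\begin{proof}
For each rational $q>0$ write $\{g>q\}$ as the union of a sequence of closed sets $K$. Enumerate the resulting functions $q\mathbf 1_K$ and let $g_n$ be the maximum of the first $n$. Then $g_n$ is bounded and upper semicontinuous, and $g_n\nearrow g$. In the same way, using functions equal to $q$ on a closed subset of $\{G<q\}$ and to $\infty$ elsewhere, we get lower semicontinuous $G_n\searrow G$. Hahn's insertion theorem gives continuous $c_k$ with $g_k\le c_k\le\min\{G_k,\sup g_k\}$. Hence $g\le\liminf c_k\le\limsup c_k\le G$.

Let $T_n=\{j/n:0\le j\le n^2\}$. For each $n$, each $t\in T_n$, and each of the two open sets $W=\{g_n<t\}$ and $W=\{G_n>t\}$, choose a sequence of continuous functions $\chi:\R\to[0,1]$ vanishing outside $W$, such that at every point of $W$ at least one of them equals $1$ and only finitely many are non-zero. Arrange all these choices in one sequence $(n_k,t_k,\chi_k)$. Put
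\[
\sigma_k=(1-\chi_k)c_k+\chi_k\min\{c_k,t_k\}
\]
if $\chi_k$ comes from a set of the first kind, and use $\max$ instead of $\min$ for the second kind.

Fix $x$. Along the indices $k$ with $\chi_k(x)\neq0$ we have $n_k\to\infty$. If $\sigma_k(x)<c_k(x)$, then $k$ is such an index and $\sigma_k(x)\ge t_k>g_{n_k}(x)$. Therefore $\liminf\sigma_k(x)\ge g(x)$. If $s>g(x)$, then for each large $n$ there is a $t\in T_n\cap(g(x),s)$, and so there is a $k$ with $n_k=n$ and $\sigma_k(x)<s$. Thus $\liminf\sigma_k(x)=g(x)$. The symmetric argument gives $\limsup\sigma_k(x)=G(x)$. Finally, multiply $\sigma_k$ by a cut-off function equal to $1$ on $[-k,k]$.
\end{proof}

Whenever we use this lemma, we put $S_k(x)=\int_0^x\sigma_k$ and fix $\eta_k>0$ such that
\begin{equation}\label{eq:eta}
|\sigma_k(x)-\sigma_k(y)|\le2^{-k}\quad\text{if }|x-y|\le\eta_k.
\end{equation}

\section{Necessary conditions}\label{sec:nec}

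The conditions in this section are known or follow at once from known results; see \cite{BHRZ,H3}.

\begin{theorem}\label{thm:nec}
The sets $\{\lip f>t\}$ and $\{\Lip f<t\}$ are $F_\sigma$ for every $t\in\R$. In particular, $l_f^\infty$ is $F_{\sigma\delta}$ and $L_f^\infty$ is $G_\delta$. The pair $l_f^\infty\subset L_f^\infty$ is admissible.
\end{theorem}

\begin{proof}
For each $r$ the function $M_f(\cdot,r)$ is continuous, and
\[
\{\lip f>t\}=\bigcup_{k=1}^\infty\ \bigcap_{0<r\le1/k}\{x:M_f(x,r)\ge t+1/k\}.
\]
The set $\{\Lip f<t\}$ has the same representation with the condition $M_f(x,r)\le t-1/k$. Admissibility follows from Theorem \ref{thm:known}(d).
\end{proof}

\section{A gluing theorem}\label{sec:glue}

Given a sequence of monotone functions $u_n$, we build a function which imitates them at smaller and smaller scales. At a point of $B$ it passes through the whole sequence, while at a point outside $B$ it stops at one of the $u_n$.

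\begin{theorem}\label{thm:glue}
Let $A\subset B$ be an admissible pair, and let $\R\setminus B$ be the union of closed sets $F_1\subset F_2\subset\cdots$. Let $Q$ be the set of condensation points of $A$. Suppose that the functions $u_n:\R\to\R$ are continuous and non-decreasing and that $\delta_n>0$. Put
\[
\alpha_n(x)=\inf_{0<r\le\delta_n}\frac{u_n(x+r)-u_n(x-r)}{2r},\qquad
\beta_n(x)=\sup_{0<r\le\delta_n}M_{u_n}(x,r).
\]
Then there is a continuous $f$ with the following properties.
\begin{enumerate}[(i)]
\item If $x\notin B$, then $f-u_n$ is differentiable at $x$ for some $n$. If moreover $Q=\R$, then $(f-u_n)'(x)=0$ for the least $n$ with $x\in F_n$.
\item $\Lip f=\infty$ on $B$.
\item $\lip f\le\liminf_n\beta_n$ on $B\setminus A$.
\item $\lip f\ge\liminf_n\alpha_n$ on $A\cup(B\cap Q)$.
\end{enumerate}
\end{theorem}

The idea of alternating steep zigzags with flattening comes from \cite{H3}, and the quadratic bounds on the perturbations are used as in \cite{BHMV1}. Here we need in addition differentiability in (i), and in (iv) a lower bound with the exact constant at \emph{all} small scales. For this purpose we build the zigzags from two kinds of steps.

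\begin{definition}
Let $J$ be a compact interval and let $K\subset\inte J$ be compact and non-empty. A \emph{step carried by $K$} is a continuous non-decreasing function $\psi:\R\to[0,1]$ which is locally constant outside $K$ and satisfies $\psi(\min K)=0$ and $\psi(\max K)=1$.
\end{definition}

\begin{lemma}\label{lem:reg}
If $|K|>0$, then $K$ carries an everywhere differentiable step.
\end{lemma}

\begin{proof}
Take an $F_\sigma$ set $E\subset K$ consisting of density points of $K$, with $|E|=|K|$. Let $\varphi$ be given by Theorem \ref{thm:known}(c). A bounded approximately continuous function is everywhere the derivative of its integral, so $\psi(x)=\int_{-\infty}^x\varphi\big/\int_\R\varphi$ works.
\end{proof}

\begin{lemma}\label{lem:sing}
Suppose that $A$ is Borel and $A\cap J$ is uncountable. Let $\omega:(0,\infty)\to[0,\infty)$ be non-decreasing with $\omega(0+)=0$. Then some compact $K\subset A\cap\inte J$ carries a step $\psi$ such that
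\[
\osc(\psi,K\cap[c-s,c+s])\ge\min\{1,\omega(s)\}\quad\text{for all }c\in K,\ s>0.
\]
\end{lemma}

\begin{proof}
Choose $s_0>s_1>\cdots$ tending to $0$ with $\omega(s_k)\le2^{-k-1}$. The set $A\cap\inte J$ contains a non-empty perfect set. For $k\ge0$ choose $2^k$ disjoint closed intervals of length at most $s_k$ whose interiors meet this perfect set, so that each interval of level $k$ contains two of level $k+1$. They determine a Cantor set $K\subset A\cap\inte J$. Let $\psi$ be the distribution function of the measure on $K$ which gives mass $2^{-k}$ to each interval of level $k$.

If $s\ge s_0$, the oscillation in question is $1$. If $s_{k+1}\le s<s_k$, then $[c-s,c+s]$ contains an interval of level $k+1$, so the oscillation is at least $2^{-k-1}\ge\omega(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
The set $Q$ is closed and $A\setminus Q$ is countable. Hence $Q\cup A$ is the union of closed sets $Q_1\subset Q_2\subset\cdots$, each obtained by adding finitely many points to $Q$.

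We define continuous functions $f_n$ and an increasing sequence of closed sets $D_n$, starting from $f_0=0$ and $D_0=\emptyset$. Suppose that $f_{n-1}$ and $D_{n-1}$ are given, and let
\[
\tau_n(x)=10^{-n}\min\{1,d(x,D_{n-1})\}^2.
\]
This function is $1$-Lipschitz. In each component of $\R\setminus D_{n-1}$ choose an increasing sequence $(p_i)_{i\in\mathbb Z}$ tending to the two ends of the component. We call the intervals $J=[p_i,p_{i+1}]$ the \emph{$n$-cells}, and put $t_J=\min_J\tau_n>0$. Dividing each cell into finitely many parts, we can arrange that
\begin{equation}\label{eq:cell}
|J|\le\min\Big\{\frac{t_J}{10n},\delta_n\Big\},\qquad \osc(f_{n-1},J)\le\frac{t_J}{10},\qquad\osc(u_n,J)\le\frac{t_J}{10}.
\end{equation}
In particular $|J|\le10^{-n}$, and $t_J\le\tau_n\le1.1\,t_J$ on $J$.

For every $n$-cell we choose a compact set $K_J\subset\inte J$ and a step $\psi_J$ carried by it.
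\begin{itemize}
\item If $A\cap J$ is uncountable, we call $J$ \emph{singular}. Let $\omega_J$ be the modulus of continuity of $u_n|_J$. Take $K_J\subset A$ and $\psi_J$ from Lemma \ref{lem:sing} with $\omega(s)=(\sqrt s+\omega_J(2s))/t_J$.
\item Otherwise we call $J$ \emph{regular}. Then $|J\setminus B|>0$ by admissibility, and $Q_n\cap\inte J$ is finite. Choose a compact $K_J\subset\inte J\setminus(B\cup Q_n)$ of positive measure. Replacing it by a small piece of positive measure, we may assume that
\begin{equation}\label{eq:far}
\diam K_J\le d(K_J,Q_n)/n.
\end{equation}
Take $\psi_J$ from Lemma \ref{lem:reg}.
\end{itemize}

Let $a_i=f_{n-1}(p_i)-u_n(p_i)+(-1)^i\tau_n(p_i)$. Define $f_n=f_{n-1}$ on $D_{n-1}$ and
\begin{equation}\label{eq:fn}
f_n=u_n+a_i+(a_{i+1}-a_i)\psi_J\quad\text{on }J=[p_i,p_{i+1}].
\end{equation}
Finally, with $J$ running over the $n$-cells, put
\[
C_n=D_{n-1}\cup\bigcup_JK_J,\qquad D_n=C_n\cup F_n.
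\]
The cells form a locally finite family in $\R\setminus D_{n-1}$, so these sets are closed. Since $f_n-u_n=a_i$ near $p_i$, we see that
\begin{equation}\label{eq:const}
f_n-u_n\text{ is locally constant on }\R\setminus C_n.
\end{equation}
For $x\in J$ the number $f_n(x)-f_{n-1}(x)$ is a convex combination of the two numbers $u_n(x)+a_j-f_{n-1}(x)$, $j\in\{i,i+1\}$. By \eqref{eq:cell} both have absolute value at most $1.3\,t_J$. Thus $|f_n-f_{n-1}|\le2\tau_n$ on $\R$, and it follows that $f_n$ is continuous. This completes the recursion.

As $\tau_{n+1}\le\tau_n/10$, the functions $f_n$ converge uniformly to a continuous $f$, and
\begin{equation}\label{eq:tail}
|f(x)-f_n(x)|\le3\tau_{n+1}(x)\le d(x,D_n)^2.
\end{equation}
In particular $f=f_n$ on $D_n$.

We record two more properties of $f$. First, $f_n(p_i)-f_{n-1}(p_i)=(-1)^i\tau_n(p_i)$. By \eqref{eq:tail}, the function $f-f_{n-1}$ also has sign $(-1)^i$ at $p_i$. Therefore
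\begin{equation}\label{eq:zero}
f-f_{n-1}\text{ vanishes on }D_{n-1}\text{ and at some point of every $n$-cell.}
\end{equation}
Second, \eqref{eq:cell} gives $|a_{i+1}-a_i|\ge t_J$. Since $f=f_n$ on $K_J$, we obtain $\osc(f,K_J)\ge t_J/2$ for every cell. Consequently, for $c\in K_J$ and $s\ge\diam K_J$,
\begin{equation}\label{eq:osc}
\osc(f,[c-s,c+s])\ge\min\{t_J/2,\sqrt s\}.
\end{equation}
If $J$ is singular, then \eqref{eq:osc} holds for every $s>0$, because its left side is at least $t_J\min\{1,\omega(s)\}-\omega_J(2s)$.

To prove (i), let $x\notin B$ and take the least $n$ with $x\in D_n$. By \eqref{eq:tail} we have $(f-f_n)'(x)=0$. The point $x$ lies outside $D_{n-1}$ and outside the sets $K_J\subset A$ of singular cells. So $f_n-u_n$ is differentiable at $x$ by \eqref{eq:fn} and \eqref{eq:const}. If $Q=\R$, then all cells are singular. In that case $n$ is the least index with $x\in F_n$, and $x\notin C_n$, so the derivative is $0$.

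From now on let $x\in B$. If $x\in D_n$ for some $n$, then $x\in K_J\subset A$ for a singular cell $J$. Then $\lip f(x)=\infty$ by \eqref{eq:osc}, and nothing more has to be proved at $x$. So we assume that $x$ lies in no $D_n$.

For every $n$ there is an $n$-cell $J$ containing $x$, and $\osc(f,J)\ge t_J/2\ge5n|J|$. This proves (ii).

Let $r_n=d(x,C_n)$. These numbers are positive and non-increasing, and $r_n\le\min\{10^{-n},\delta_n\}$. On $[x-r_n,x+r_n]$ the function $f_n-u_n$ is constant and $|f-f_n|\le4r_n^2$. Hence $M_f(x,r_n)\le\beta_n(x)+8r_n$, which proves (iii).

To prove (iv), suppose also that $x\in A\cup Q$, and fix $\eps\in(0,1/4)$. Every small $r>0$ satisfies $r_n\le r\le r_{n-1}$ for some $n$, and $n\to\infty$ as $r\to0$. So we may assume that $x\in Q_n$ and $n\eps\ge1$. Put
\[
I=[x-r,x+r],\qquad I'=[x-(1+\eps)r,x+(1+\eps)r].
\]

Suppose first that all $n$-cells meeting $I$ have length at most $\eps r$. By \eqref{eq:zero}, every closed subinterval of $I$ of length $2\eps r$ contains a zero of $f-f_{n-1}$. Take such zeros $y,z\in I$ with $y\le x-(1-2\eps)r$ and $z\ge x+(1-2\eps)r$. Since $f_{n-1}-u_{n-1}$ is constant on $I$ and $u_{n-1}$ is non-decreasing,
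\[
\osc(f,I')\ge f(z)-f(y)=u_{n-1}(z)-u_{n-1}(y)\ge2(1-2\eps)r\,\alpha_{n-1}(x).
\]

Suppose next that some $n$-cell of length greater than $\eps r$ meets $I$. By \eqref{eq:cell}, $\tau_n\ge10n\eps r$ at some point of $I$. Hence $\tau_n\ge10n\eps r-2r\ge8n\eps r$ on all of $I$. Choose $c\in C_n$ with $|c-x|=r_n$, so that $c\in I$. There are whole $n$-cells between $x$ and any point of $D_{n-1}$, and therefore $c\in K_J$ for an $n$-cell $J$. We have $t_J\ge\tau_n(c)/1.1\ge2n\eps r$. If $J$ is regular, then $\diam K_J\le r_n/n\le\eps r$ by \eqref{eq:far}, since $x\in Q_n$. Thus for either kind of cell \eqref{eq:osc} applies with $s=\eps r$, and
\[
\osc(f,I')\ge\min\{n\eps r,\sqrt{\eps r}\}.
\]

In both cases
\[
M_f(x,(1+\eps)r)\ge\frac1{2(1+\eps)}\min\Big\{2(1-2\eps)\alpha_{n-1}(x),\ n\eps,\ \sqrt{\eps/r}\Big\}.
\]
Letting $r\to0$ and then $\eps\to0$ we obtain (iv).
\end{proof}

\section{Characterizing the sets of non-differentiability}\label{sec:sets}

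\begin{theorem}\label{thm:triple}
Let $A\subset B\subset N\subset\R$. There is a continuous $f$ with
\[
l_f^\infty=A,\qquad L_f^\infty=B,\qquad N_f=N
\]
if and only if the following conditions hold:
\begin{enumerate}[(i)]
\item $A$ is $F_{\sigma\delta}$, $B$ is $G_\delta$ and $N$ is $G_{\delta\sigma}$;
\item $|N\setminus B|=0$;
\item the pair $A\subset B$ is admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is contained in Theorems \ref{thm:known} and \ref{thm:nec}.

For the converse, write $A=\bigcap_kA_k$ with $F_\sigma$ sets $A_1\supset A_2\supset\cdots$, and let $g=\sum_k\mathbf 1_{A_k}$. Then $\{g=\infty\}=A$ and every set $\{g>t\}$ is $F_\sigma$. Apply Lemma \ref{lem:seq} to $g$ and $G\equiv\infty$. Then apply Theorem \ref{thm:glue} with $u_n=S_n$, $\delta_n=\eta_n$ and any increasing sequence of closed sets with union $\R\setminus B$. Call the resulting function $w$.

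The functions $u_n$ are differentiable, so $w$ is differentiable outside $B$. On $B$ we have $\Lip w=\infty$. By \eqref{eq:eta}, both $\alpha_n$ and $\beta_n$ differ from $\sigma_n$ by at most $2^{-n}$. Hence $\lip w\le g<\infty$ on $B\setminus A$, and $\lip w=\infty$ on $A$. Thus $l_w^\infty=A$ and $L_w^\infty=N_w=B$.

The set $N\setminus B$ is a null $G_{\delta\sigma}$ set, so it equals $N_z$ for a Lipschitz function $z$. Adding $z$ does not change the sets where $\lip$ and $\Lip$ are infinite. Therefore $f=w+z$ has the required properties.
\end{proof}

We can now answer the question from \cite{BHMV1}.

\begin{corollary}\label{cor:zah}
For $N\subset\R$ the following are equivalent.
\begin{enumerate}[(a)]
\item $N=N_f$ for a continuous $f$ with $\lip f<\infty$ everywhere.
\item $N=N_f$ for a continuous $f$ with $\lip f<\infty$ outside a countable set.
\item $N$ is the union of a trim $G_\delta$ set and a $G_{\delta\sigma}$ set of measure zero.
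\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (a) implies (b). If (b) holds, then $L_f^\infty$ is trim by admissibility, and $N=L_f^\infty\cup(N_f\setminus L_f^\infty)$ is a decomposition as in (c). If (c) holds and $B$ is the trim $G_\delta$ set, apply Theorem \ref{thm:triple} to $\emptyset\subset B\subset N$.
\end{proof}

\section{Characterizing $\lip f$ and $\Lip f$ for almost nowhere differentiable functions}\label{sec:pairs}

\begin{theorem}\label{thm:pair}
Let $g,G:\R\to[0,\infty]$. There is a continuous $f$ with $|\R\setminus N_f|=0$ such that
\[
\lip f(x)=g(x)\quad\text{and}\quad\Lip f(x)=G(x)\quad\text{for every }x\in\R
\]
if and only if the following conditions hold:
\begin{enumerate}[(i)]
\item $g\le G$, and the sets $\{g>t\}$ and $\{G<t\}$ are $F_\sigma$ for every $t\in\R$;
\item $G=\infty$ almost everywhere;
\item $\{g=\infty\}$ is uncountably dense.
\end{enumerate}
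\end{theorem}

At the points where $G$ is finite we need monotone functions for $f$ to imitate. They are provided by the next lemma.

\begin{lemma}\label{lem:model}
Let $g,G$ and $\sigma_k$ be as in Lemma \ref{lem:seq}. Let $F\subset\{G<\infty\}$ be a compact null set and let $m\ge1$. Then there is a continuous non-decreasing $v$ such that $\lip v=g$ and $\Lip v=G$ on $F$, and
\begin{equation}\label{eq:model}
\frac{v(x+r)-v(x-r)}{2r}\ge\inf_{k\ge m}\sigma_k(x)-2^{1-m}\quad\text{for all }x\in\R,\ 0<r\le\eta_m.
\end{equation}
\end{lemma}

\begin{proof}
Put $U_m=\R$ and $\rho_m=\eta_m$. For $k>m$ choose $\rho_k\in(0,\rho_{k-1}/2)$ so small that the set $U_k=\{x:d(x,F)\le\rho_k\}$ satisfies
\begin{equation}\label{eq:Uk}
(1+\sup\sigma_k)|U_k|\le2^{-k}\min\{\eta_k,\rho_{k-1}\}.
\end{equation}
The sets $W_k=U_k\setminus U_{k+1}$, $k\ge m$, form a partition of $\R\setminus F$. By \eqref{eq:Uk} the function $\sum_{k\ge m}\sigma_k\mathbf 1_{W_k}$ is locally integrable. Let $v$ be its indefinite integral.

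Let $I$ be $[x-r,x]$ or $[x,x+r]$, where $r\le\eta_m$. The numbers $\lambda_k=|I\cap W_k|/r$ add up to $1$, and
\[
\Big|\frac1r\int_{I\cap W_k}\sigma_k-\lambda_k\sigma_k(x)\Big|\le2^{-k}.
\]
Indeed, for $r\le\eta_k$ this follows from \eqref{eq:eta}. For $r>\eta_k$ we have $k>m$, and both terms lie in $[0,2^{-k}]$ by \eqref{eq:Uk}. Summing over $k$ we get
\begin{equation}\label{eq:mean}
\Big|\frac{\osc(v,I)}r-\sum_{k\ge j}\lambda_k\sigma_k(x)\Big|\le2^{1-j}\quad\text{whenever }I\subset U_j.
\end{equation}
The case $j=m$ gives \eqref{eq:model}.

Now let $x\in F$. If $r\le\rho_j$, then $I\subset U_j$. So \eqref{eq:mean} yields $g(x)\le\lip v(x)\le\Lip v(x)\le G(x)$. If $r=\rho_j$, then $\lambda_j\ge1-2^{-j-1}$ by \eqref{eq:Uk}. The sequence $(\sigma_k(x))$ is bounded because $G(x)<\infty$, and hence $M_v(x,\rho_j)-\sigma_j(x)\to0$. This gives $\lip v(x)\le g(x)$ and $\Lip v(x)\ge G(x)$.
\end{proof}

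\begin{proof}[Proof of Theorem \ref{thm:pair}]
If such an $f$ exists, then (ii) follows from Stepanov's theorem, and then (i) and (iii) follow from Theorem \ref{thm:nec}.

Conversely, let $A=\{g=\infty\}$ and $B=\{G=\infty\}$. By (iii) this pair is admissible, and every real number is a condensation point of $A$. By (i) and (ii), $\R\setminus B$ is the union of compact null sets $\emptyset=E_0\subset E_1\subset\cdots$. Take $\sigma_k$ from Lemma \ref{lem:seq}, and let $v_m$ be given by Lemma \ref{lem:model} for $E_m$ and $m$. Let $f$ be the function given by Theorem \ref{thm:glue} for
\[
u_{2m-1}=S_m,\quad u_{2m}=v_m,\quad F_{2m-1}=E_{m-1},\quad F_{2m}=E_m,\quad\delta_{2m-1}=\delta_{2m}=\eta_m.
\]

If $x\notin B$, then the least $n$ with $x\in F_n$ is even, say $n=2m$. Thus $x\in E_m$ and $(f-v_m)'(x)=0$. It follows that $\lip f(x)=g(x)$ and $\Lip f(x)=G(x)$.

If $x\in B$, then $\Lip f(x)=\infty=G(x)$. By \eqref{eq:eta} and \eqref{eq:model} we have $\liminf_n\alpha_n(x)\ge g(x)$, so $\lip f(x)\ge g(x)$. The opposite inequality is trivial on $A$. On $B\setminus A$ it follows from $\beta_{2m-1}\le\sigma_m+2^{-m}$. Finally, $N_f$ contains $B$, which has full measure.
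\end{proof}

The typical continuous function is nowhere differentiable \cite{Ba}. Taking $G\equiv\infty$ we obtain the little lip functions of this class.

\begin{corollary}\label{cor:nd}
A function $g:\R\to[0,\infty]$ equals $\lip f$ for a nowhere differentiable continuous $f$ if and only if every set $\{g>t\}$ is $F_\sigma$ and $\{g=\infty\}$ is uncountably dense.
\end{corollary}

\begin{remark}
There are uncountably dense $F_\sigma$ sets of Hausdorff dimension zero, and we may redefine $g$ to be $\infty$ on one of them. So \emph{every} $g\ge0$ whose sets $\{g>t\}$ are $F_\sigma$ agrees, outside a set of dimension zero, with $\lip f$ for a nowhere differentiable $f$. For $g\equiv0$ this recovers the examples of \cite{BC,H1} mentioned in the introduction.
\end{remark}

The next corollary answers problems (1), (3) and (5) in the last section of \cite{H3}.

\begin{corollary}
A set $E$ equals $L_f^\infty\cap\{\lip f=0\}$ for some continuous $f$ if and only if $E$ is $G_\delta$ and $\R\setminus E$ is uncountably dense. In this case $f$ can be chosen with $L_f^\infty=\R$.
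\end{corollary}

\begin{proof}
Such a set is $G_\delta$ by Theorem \ref{thm:nec}. If $I\setminus E$ were countable, admissibility would fail on the interval $I$. For the converse, apply Theorem \ref{thm:pair} with $G\equiv\infty$, $g=0$ on $E$ and $g=\infty$ elsewhere.
\end{proof}

\section{Preiss's theorem for functions with finite $\lip f$}\label{sec:banach}

In this section $X$ is a real Banach space, $\Omega\subset X$ is open and $f:\Omega\to\R$ is continuous. We write $\overline B(x,r)$ for the closed ball. The quantities $M_f$, $\lip f$ and $\Lip f$ are defined as before, using the norm; now $M_f(x,r)$ may be infinite. Recall that $X$ is an \emph{Asplund space} if all its separable subspaces have separable duals.

We use Preiss's theorem together with its mean value estimate (\cite[Theorem 2.5]{P}; see also \cite{LPT}). It says that a locally Lipschitz function $h$ on an open convex subset $U$ of an Asplund space is Fr\'echet differentiable on a dense set, and that
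\begin{equation}\label{eq:preiss}
h(q)-h(p)\le\sup_x h'(x)(q-p)\quad\text{for all }p,q\in U,
\end{equation}
where $x$ runs over the points of Fr\'echet differentiability of $h$.

\begin{theorem}\label{thm:asp}
Suppose that $X$ is an Asplund space and $\lip f<\infty$ outside a countable set. Then the set $D$ of points where $f$ is Fr\'echet differentiable is dense in $\Omega$. If $\Omega$ is convex, then
\[
|f(b)-f(a)|\le\|b-a\|\sup_{x\in D}\|f'(x)\|\quad\text{for all distinct }a,b\in\Omega.
\]
\end{theorem}

\begin{remark}
The theorem fails in every non-Asplund space, already for Lipschitz functions. By Corollary \ref{cor:nd} it also fails on the line if the countable set is replaced by any uncountably dense $F_\sigma$ set. If $\lip f$ is finite everywhere, then continuity is automatic.
\end{remark}

A function with everywhere finite $\Lip f$ is Lipschitz on some ball, by Baire's theorem. This is false for $\lip f$, since $L_f^\infty$ may be dense. Instead of a ball we find a closed set on which $f$ is controlled and which carries all the growth of an auxiliary Lipschitz function in one direction. We get it from F.~Riesz's rising sun construction, applied along parallel segments.

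\begin{lemma}\label{lem:core}
Let $X$ be any Banach space. Suppose that $\lip f<\infty$ outside a countable set and that $f$ is not locally Lipschitz. Then for every $\Lambda>0$ there are an open convex set $U\subset\Omega$, a relatively closed set $P\subset U$, a Lipschitz function $h:U\to\R$, a unit vector $e$ and numbers $L,\delta>0$ such that:
\begin{enumerate}[(i)]
\item $\Lambda\le M_f(y,r)\le L$ for all $y\in P$ and $0<r\le\delta$;
\item $h=\phi$ on $P$, where $\phi=\pm f-x^*$ for a fixed sign and some $x^*\in X^*$;
\item $h$ is constant on each segment which is parallel to $e$ and lies in $U\setminus P$;
\item $h(q)>h(p)$ for some $p,q\in U$ such that $q-p$ is a positive multiple of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $(a,b)$ an \emph{$H$-pair} if, with $\ell=\|b-a\|>0$,
\[
\overline B(a,10\ell)\subset\Omega\quad\text{and}\quad|f(b)-f(a)|>3H\ell.
\]
Since $f$ is not locally Lipschitz, $H$-pairs exist for every $H$. We first associate $U,P,h,e$ with any $H$-pair, where $H\ge\Lambda$, and any point $z\in\Omega$. Afterwards we show that one of these choices works.

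Let $e=(b-a)/\ell$ and take $e^*\in X^*$ with $\|e^*\|=e^*(e)=1$. Put $\phi=\pm f-He^*$, with the sign of $f(b)-f(a)$. Then $\phi(b)-\phi(a)>2H\ell$. Choose $v_1<v_2$ in the interval $(\phi(a),\phi(b)-H\ell)$ with $\phi(z)\notin[v_1,v_2]$.

For $w\in\ker e^*$ and $t\in\R$ we write $(w,t)$ for the point $a+w+te$. By continuity there is a $\rho\in(0,\ell)$ such that
\begin{equation}\label{eq:ends}
\phi(w,0)<v_1\quad\text{and}\quad\phi(w,\ell)>v_2+H\ell\quad\text{if }\|w\|<\rho.
\end{equation}
On $U=\{(w,t):\|w\|<\rho,\ 0<t<\ell\}$ define
\[
m(w,t)=\min_{t\le s\le\ell}\phi(w,s),\qquad h=\max\{v_1,\min\{v_2,m\}\},
\]
and let
\[
P=\{y\in U:\ v_1\le\phi(y)=m(y)\le v_2\}.
\]
The equality $\phi(w,t)=m(w,t)$ means that $\phi(w,t)\le\phi(w,t+\theta(\ell-t))$ for all $\theta\in[0,1]$. Hence $P$ is relatively closed. Moreover $P\subset\overline B(a,2\ell)$, and $d(z,P)>0$ because $\phi$ is continuous at $z$. Property (ii) is clear, and (iv) follows from \eqref{eq:ends}.

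Taking the last parameter $s$ at which $\phi(w,s)=v$, we see that for $(w,t)\in U$ and $v\in[v_1,v_2]$,
\begin{equation}\label{eq:sun}
m(w,t)\le v\ \Longrightarrow\ \text{there is an }s\ge t\text{ with }(w,s)\in P\text{ and }\phi(w,s)=v.
\end{equation}
The functions $m$ and $h$ are non-decreasing in $t$. If $h(w,t)<v<h(w,t')$, then the number $s$ in \eqref{eq:sun} satisfies $m(w,s)=v<m(w,t')$, so $t\le s<t'$. This proves (iii).

Next we check that
\begin{equation}\label{eq:steep}
M_f(y,r)\ge H\quad\text{for all }y\in P,\ 0<r\le\ell.
\end{equation}
Let $y=(w,t)$. If $t+r\le\ell$, then $\phi(w,t+r)\ge\phi(y)$, so $|f(w,t+r)-f(y)|\ge Hr$. Otherwise $(w,\ell)\in\overline B(y,r)$, and $|f(w,\ell)-f(y)|\ge\phi(w,\ell)-\phi(y)\ge H\ell$ by \eqref{eq:ends}.

Say that $P$ is \emph{good} if there are $L<\infty$ and $\delta\in(0,\ell]$ such that $M_f(y,r)\le L$ for all $y\in P$ and $r\le\delta$. If $P$ is good, then (i) holds, and we claim that $h$ is Lipschitz. Let $x=(w,t)$ and $x'=(w',t')$ be points of $U$ with $h(x)<h(x')$ and
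\[
\Delta:=\|w-w'\|+|t-t'|\le\delta.
\]
As $h(x)<v_2$, we have $m(x)\le h(x)$. So \eqref{eq:sun} gives $y=(w,s)\in P$ with $s\ge t$ and $\phi(y)=h(x)$. The point $y'=(w',\max\{t',s\})$ satisfies $\|y'-y\|\le\Delta$. As $h(x')>v_1$, we get
\[
h(x')\le m(x')\le\phi(y')\le\phi(y)+(L+H)\Delta=h(x)+(L+H)\Delta.
\]
Since $\Delta\le3\|x-x'\|$ and $U$ is convex, the claim follows.

It remains to find a good $P$. Suppose that there is none. Let $(z_k)$ be a sequence in $\Omega$ containing all points where $\lip f=\infty$, and let $H_k=\Lambda+k$. Start with an $H_1$-pair. Given an $H_k$-pair $(a_k,b_k)$ with $\ell_k=\|b_k-a_k\|$, let $P_k$ be the set associated with it and with $z_k$. Since $P_k$ is not good, there are
\[
a_{k+1}\in P_k\quad\text{and}\quad0<r\le\min\{\ell_k/2,\ d(z_k,P_k)/5\}
\]
with $M_f(a_{k+1},r)>3H_{k+1}$. Choose $b_{k+1}\in\overline B(a_{k+1},r)$ with $|f(b_{k+1})-f(a_{k+1})|>3H_{k+1}r$. Then $(a_{k+1},b_{k+1})$ is an $H_{k+1}$-pair, because $\ell_{k+1}\le r$ and $\overline B(a_{k+1},10\ell_{k+1})\subset\overline B(a_k,7\ell_k)$.

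The points $a_k$ converge to some $x\in\Omega$, and $\|x-a_k\|\le4\ell_k$. We have $x\ne z_k$ for every $k$, since $d(x,P_k)\le4\ell_{k+1}<d(z_k,P_k)$. If $\ell_{k+1}\le r\le\ell_k$, then $\overline B(a_{k+1},r)\subset\overline B(x,5r)$, and \eqref{eq:steep} gives $M_f(x,5r)\ge H_k/10$. Thus $\lip f(x)=\infty$, contrary to the choice of $(z_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asp}]
It is enough to show that for non-empty convex $\Omega$ the set $D$ is non-empty and the inequality holds. Density then follows by restricting $f$ to open balls. If $f$ is locally Lipschitz, this is Preiss's theorem. Otherwise we show that for every $\Lambda>0$ there is an $x\in D$ with $\|f'(x)\|\ge\Lambda$.

Apply Lemma \ref{lem:core}. By (iv) and \eqref{eq:preiss}, $h$ is Fr\'echet differentiable at some $x\in U$ with $h'(x)e>0$. Fix $\eps\in(0,1)$. If $r=\|y-x\|>0$ is small enough, then
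\[
h(y+\eps re)-h(y)=\eps r\,h'(x)e+o(r)>0.
\]
By (iii) there is a $y'\in P$ with $\|y-y'\|\le\eps r$. Since $P$ is relatively closed, it follows that $x\in P$. By (i) and (ii), for small $r$ we also have
\[
|\phi(y)-h(y)|\le|\phi(y)-\phi(y')|+|h(y')-h(y)|\le C\eps r,
\]
where $C$ does not depend on $y$ or $\eps$. So $\phi-h$ has Fr\'echet derivative $0$ at $x$. Therefore $x\in D$, and $\|f'(x)\|=\lip f(x)\ge\Lambda$ by (i).
\end{proof}

The same lemma shows that in higher dimensions the sets $L_f^\infty$ are not governed by measure alone, as they are on the line.

\begin{theorem}\label{thm:plane}
For $d\ge2$ there is a null $G_\delta$ set $E\subset\R^d$ which is not contained in $L_f^\infty$ for any $f:\R^d\to\R$ with everywhere finite $\lip f$.
\end{theorem}

\begin{proof}
As in \cite{P}, let $E$ be a null $G_\delta$ set containing all segments with rational endpoints. We may assume that $f$ is not locally Lipschitz. Apply Lemma \ref{lem:core}. By (i) it suffices to show that $E$ meets $P$.

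Take rational points $p',q'\in U$ close to $p,q$, and let $e'=(q'-p')/\|q'-p'\|$. Suppose that $[p',q']$ misses $P$. For $y\in[p',q']$ and small $|t|$ we have $h(y+te)=h(y)$ by (iii). Hence $|h(y+te')-h(y)|\le C|t|\,\|e-e'\|$, where $C$ is the Lipschitz constant of $h$. Integrating along the segment gives $h(q')-h(p')\le C\|e-e'\|\,\|q'-p'\|$. For $p',q'$ close enough to $p,q$ this contradicts (iv).
\end{proof}

\section{Open problems}

Our results leave the following questions unanswered.

\begin{itemize}
\item Extend Theorem \ref{thm:pair} to functions which are differentiable on a set of positive measure. The examples in \cite{BHMV1,BHMV2} show that delicate density conditions must appear.
\item For $d\ge2$, characterize the sets $L_f^\infty$ of functions $f:\R^d\to\R$ with everywhere finite $\lip f$. By Theorem \ref{thm:plane}, not every null $G_\delta$ set occurs.
\item In Theorem \ref{thm:asp} we obtained a mean value inequality for the norm of the derivative. Does the directional estimate \eqref{eq:preiss} also hold for functions with everywhere finite $\lip f$?
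\end{itemize}

\begin{thebibliography}{99}

\bibitem{BC} {\sc Z.~M.~Balogh and M.~Cs\"ornyei}, {\em Scaled-oscillation and regularity}, Proc. Amer. Math. Soc. 134 (2006), 2667--2675.

\bibitem{Ba} {\sc S.~Banach}, {\em \"Uber die Baire'sche Kategorie gewisser Funktionenmengen}, Studia Math. 3 (1931), 174--179.

\bibitem{Br} {\sc A.~M.~Bruckner}, {\em Differentiation of Real Functions}, Lecture Notes in Math. 659, Springer, 1978.

\bibitem{BHMV1} {\sc Z.~Buczolich, B.~Hanson, B.~Maga and G.~V\'ertesy}, {\em Big and little Lipschitz one sets}, arXiv:1905.11081.

\bibitem{BHMV2} {\sc Z.~Buczolich, B.~Hanson, B.~Maga and G.~V\'ertesy}, {\em Characterization of lip sets}, J. Math. Anal. Appl. 489 (2020), no.~2; arXiv:2001.05261.

\bibitem{BHMV3} {\sc Z.~Buczolich, B.~Hanson, B.~Maga and G.~V\'ertesy}, {\em Lipschitz one sets modulo sets of measure zero}, Math. Slovaca 70 (2020), 567--584.

\bibitem{BHRZ} {\sc Z.~Buczolich, B.~Hanson, M.~Rmoutil and T.~Z\"urcher}, {\em On sets where $\lip f$ is finite}, Studia Math. 249 (2019), 33--58.

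\bibitem{CW} {\sc M.~Cs\"ornyei and B.~Wilson}, {\em Tangents of $\sigma$-finite curves and scaled oscillation}, arXiv:1411.7098.

\bibitem{FP} {\sc T.~Fowler and D.~Preiss}, {\em A simple proof of Zahorski's description of non-differentiability sets of Lipschitz functions}, Real Anal. Exchange 34 (2008/09), 127--138.

\bibitem{H1} {\sc B.~Hanson}, {\em Linear dilatation and differentiability of homeomorphisms of $\R^n$}, Proc. Amer. Math. Soc. 140 (2012), 3541--3547.

\bibitem{H2} {\sc B.~Hanson}, {\em Sets of non-differentiability for functions with finite lower scaled oscillation}, Real Anal. Exchange 41 (2016), 87--100.

\bibitem{H3} {\sc B.~Hanson}, {\em Sets where $\Lip f$ is infinite and $\lip f$ is finite}, arXiv:2007.13276.

\bibitem{LPT} {\sc J.~Lindenstrauss, D.~Preiss and J.~Ti\v{s}er}, {\em Fr\'echet differentiability of Lipschitz functions via a variational principle}, J. Eur. Math. Soc. 12 (2010), 385--412.

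\bibitem{MZ} {\sc J.~Mal\'y and L.~Zaj\'\i\v{c}ek}, {\em On Stepanov type differentiability theorems}, Acta Math. Hungar. 145 (2015), 174--190.

\bibitem{P} {\sc D.~Preiss}, {\em Differentiability of Lipschitz functions on Banach spaces}, J. Funct. Anal. 91 (1990), 312--345.

\bibitem{RZ} {\sc M.~Rmoutil and T.~Z\"urcher}, {\em On sets where $\lip f$ is infinite for monotone continuous functions}, arXiv:2401.15388.

\bibitem{S} {\sc W.~Stepanoff}, {\em Sur les suites des fonctions continues}, Fund. Math. 11 (1928), 264--274.

\bibitem{Z1} {\sc Z.~Zahorski}, {\em Sur l'ensemble des points de non-d\'erivabilit\'e d'une fonction continue}, Bull. Soc. Math. France 74 (1946), 147--178.

\bibitem{Z2} {\sc Z.~Zahorski}, {\em Sur la premi\`ere d\'eriv\'ee}, Trans. Amer. Math. Soc. 69 (1950), 1--54.

\end{thebibliography}
\end{document}
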